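\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sch}{sc}
\DeclareMathOperator{\nega}{neg}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\emp}{em}
\DeclareMathOperator{\cc}{cc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Snakes and positive sums]{Snakes and cycle-alternating permutations\\ via positive sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Josuat-Verg\`es showed that the derivative polynomials of $\tan$ and $\sec^a$ count snakes and
cycle-alternating signed permutations, and he proved a continued fraction for them bijectively.

We derive these theorems from one insertion rule. A change of signs turns a snake into a path, and a
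cycle-alternating permutation into a union of cycles, in which adjacent labels have a positive sum.
Inserting a label of smallest absolute value then acts as the differential operator that defines the
polynomials. Marking the edges that receive a later insertion gives the continued fraction.
\end{abstract}

\maketitle

\section{Introduction}

Alternating permutations have exponential generating function $\tan z+\sec z$ (see \cite{Sta}). For signed
permutations the corresponding series is $(\cos z-\sin z)^{-1}$, found by Springer~\cite{Spr}, and the
corresponding objects are the snakes of Arnol'd~\cite{Arn}. Hoffman~\cite{Hof} recognized the number of snakes
as a value of a derivative polynomial, and Josuat-Verg\`es~\cite{JV} interpreted the polynomials themselves.

Our purpose is a simpler proof of the main results of \cite{JV}. In the numbering of its arXiv version, they are:
\begin{itemize}
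\item The enumeration of three kinds of snakes by sign changes, \cite[Theorem~3.4]{JV}. This is
Theorem~\ref{snakes} below.
\item The enumeration of cycle-alternating permutations by negative entries, \cite[Theorem~3.10]{JV}, together
with its refinement by cycles. This is Theorem~\ref{cycles}.
\item The continued fraction attached to $(\cos z-t\sin z)^{-a}$, obtained by a bijection with weighted Motzkin
paths, \cite[Theorem~3.17]{JV}. This is Theorem~\ref{fraction}.
\end{itemize}
The other two theorems of \cite{JV} concern trees and forests, and are recovered in Theorem~\ref{trees}.

In \cite{JV}, snakes are counted by deleting the entry $\pm1$. There are three cases according to its position,
and a suffix of the snake has to be negated. The result is carried over to cycle-alternating permutations by
three bijections, which need a parity lemma and a signed form of Foata's fundamental transform. Cycles are then
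counted by the exponential formula. The continued fraction comes from a separate encoding, by signed arch
diagrams with five forbidden configurations.

Other proofs are known for parts of this. Two of the three kinds of snakes are also counted in \cite{JV} by
short factorization arguments, which take the enumeration of alternating permutations as input. Eu, Fu, Hsu and
Liao~\cite{EFHL} treat the same two kinds, with an extra parameter $q$, by adapting the Fran\c con--Viennot
bijection~\cite{FV}. Chen, Fan and Jia~\cite{CFJ} send type $B$ snakes to labelled ballot paths, and Chen, Li, Lin
and Yan~\cite{CLLY} obtain this more simply from the Laguerre histories of symmetric permutations of length $2n$.
A Hopf-algebraic treatment is in \cite{JNT}.

The proof below needs none of these tools. We negate every other entry of a snake, and we replace a
cycle-alternating permutation $\pi$ by the restriction of $-\pi$ to its cycle peaks. In both cases the alternating
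inequalities become one symmetric condition, $u+v>0$ for adjacent labels $u$ and $v$, and the statistic becomes the
number of adjacent pairs of positive labels. The nonzero label of smallest absolute value can now be erased without
changing any other label. Parity plays no role, and the number of cycles changes only when a loop is erased.
As a result, a single lemma covers all six families of signed permutations in \cite[Theorems~3.4 and~3.10]{JV}, and
also gives the bijection with Motzkin paths.

The ingredients have precedents. Reflecting every other coordinate is the classical link between alternating
permutations and the polytope $x_i+x_{i+1}\le1$; see \cite{Sta}, and \cite{Elk} for the cyclic version. The signs
obtained from a snake in this way are the steps of the ballot path in \cite{CFJ}. On snakes, our insertion is the
recurrence of \cite{JV} in new coordinates. Reading an insertion as a differential operator is the method of
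grammatical labellings \cite{Che}, and recording the places still to be filled is the idea of \cite{FV}. What we
add is the positive-sum description of both families and the common proof that it allows.

Section~\ref{sec:der} fixes notation for the polynomials and for continued fractions. Section~\ref{sec:com}
contains the insertion rule and the three main theorems. Section~\ref{sec:tree} deals with trees and forests.

\section{Derivative polynomials}\label{sec:der}

\subsection{Definitions}
The polynomials $P_n(t)$ and $Q_n^{(a)}(t)$ are determined by
\[
\frac{d^n}{dx^n}\tan x=P_n(\tan x),\qquad \frac{d^n}{dx^n}\sec^a x=Q^{(a)}_n(\tan x)\sec^a x,
\]
and we put $Q_n=Q_n^{(1)}$ and $R_n=Q_n^{(2)}$. Let $L_a=(1+t^2)\frac{d}{dt}+at$. The derivative of
$f(\tan x)\sec^ax$ is $(L_af)(\tan x)\sec^ax$. Hence
\begin{equation}\label{op}
P_n=L_0^n\,t,\qquad Q_n^{(a)}=L_a^n\,1,\qquad\text{where}\quad L_a\,t^h=h\,t^{h-1}+(h+a)\,t^{h+1}.
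\end{equation}
In particular $a$ may be treated as an indeterminate. We also have
\begin{equation}\label{RP}
R_n=P_n',
\end{equation}
since $R_n(\tan x)\sec^2x$ and $P_n'(\tan x)\sec^2x$ both equal the $(n+1)$th derivative of $\tan x$.
Expanding $\tan(x+z)$ and $\sec^a(x+z)/\sec^ax$ in powers of $z$, with $t=\tan x$, gives the known series
\cite{Hof,JV}
\[
\sum_{n\ge0}P_n(t)\frac{z^n}{n!}=\frac{\sin z+t\cos z}{\cos z-t\sin z},\qquad
\sum_{n\ge0}Q^{(a)}_n(t)\frac{z^n}{n!}=(\cos z-t\sin z)^{-a}.
\]

\subsection{Continued fractions}
We write
\[
\mathfrak J(b_h,\lambda_h)=\cfrac{1}{1-b_0z-\cfrac{\lambda_1z^2}{1-b_1z-\cfrac{\lambda_2z^2}{\ddots}}}\,.
\]
A \emph{Motzkin path} of length $n$ is a sequence of nonnegative integers $h_0,\dots,h_n$, called heights, with
$h_0=h_n=0$ and $|h_i-h_{i-1}|\le1$. The weight of a path is the product of the weights of its steps.

\begin{lem}[Flajolet \cite{Fla}]\label{flajolet}
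Give the weights $u_h$, $b_h$, $d_h$ to the up, level and down steps that start at height $h$. Then the weighted
generating function of Motzkin paths by length is $\mathfrak J(b_h,u_{h-1}d_h)$.
\end{lem}

\begin{proof}
Let $F_h$ count the paths from height $h$ to height $h$ that never go lower. Cutting them at their returns to
height $h$ gives $F_h=1/(1-b_hz-u_hd_{h+1}z^2F_{h+1})$.
\end{proof}

\section{Signed permutations via positive sums}\label{sec:com}

\subsection{The insertion rule}

\begin{defn}
A \emph{diagram} is a disjoint union of directed paths and directed cycles, loops included, whose vertices are
labelled by integers. We name vertices by their labels. A diagram $G$ is \emph{admissible} if $u+v>0$ for each edge
$u\to v$. An edge $u\to v$ is \emph{positive} if $u>0$ and $v>0$. Let $\pos(G)$ be the number of positive edges, and
$\cyc(G)$ the number of cycles.
\end{defn}

To \emph{insert} a new vertex $x$ in an edge $u\to v$ is to replace that edge by $u\to x\to v$. For $k\ge1$ we
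consider three \emph{moves}:
\begin{itemize}
\item[$(-)$] insert $-k$ in an edge $u\to v$ with $u,v>0$;
\item[$(+)$] insert $k$ in an edge $u\to v$ with $u,v\ge0$;
\item[$(\circ)$] add a loop $k\to k$ on a new vertex.
\end{itemize}

\begin{lem}\label{rule}
Let $G$ be a diagram in which each label is $0$ or has absolute value greater than $k$, and no edge joins two
zeros. Form $G'$ by adding a vertex $k$ or $-k$, either in an edge or as a new loop. Then $G'$ is admissible if and
only if $G$ is admissible and the addition is a move. The move $(-)$ lowers $\pos$ by one, and the other two moves
raise it by one.
\end{lem}

\begin{proof}
The case of a new loop is clear. For a label $w$ of $G$, we have $w-k>0$ exactly when $w>0$, and $w+k>0$ exactly
when $w\ge0$. So the two edges created by an insertion have positive sums exactly when it is a move, and then the
edge they replace has a positive sum too. The other edges are unchanged. The move $(-)$ removes one positive edge
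and creates none. The move $(+)$ removes one and creates two if $u,v>0$; it removes none and creates one if $u$ or
$v$ is $0$.
\end{proof}

\begin{defn}
Fix $n\ge0$. A \emph{seed} is an admissible path or loop whose labels belong to $\{0,n+1\}$. An \emph{extension} of
a seed is obtained by placing along its edges $n$ new vertices, with absolute values $1,\dots,n$. Let
$\mathcal A_n$ be the set of admissible unions of cycles on $n$ vertices, with absolute values $1,\dots,n$.
\end{defn}

\begin{prop}\label{count}
If a seed has $p$ positive edges and $r$ edges with an end labelled $0$, then
\begin{equation}\label{seed}
\sum_G t^{\pos(G)}=L_r^n\,t^p,
\end{equation}
where $G$ runs over its admissible extensions. Moreover,
\begin{equation}\label{free}
\sum_{G\in\mathcal A_n}a^{\cyc(G)}t^{\pos(G)}=L_a^n\,1.
\end{equation}
\end{prop}

\begin{proof}
Erase the vertices of absolute values $1,2,\dots,n$ in turn, each time joining the predecessor to the successor, or
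deleting the loop if the vertex forms one. By Lemma~\ref{rule}, reading this backwards identifies the diagrams in
\eqref{seed} with the sequences of $n$ moves $(-)$, $(+)$ starting from the seed, and those in \eqref{free} with the
sequences of $n$ moves $(-)$, $(+)$, $(\circ)$ starting from the empty diagram. Here $k=n,\dots,1$ successively. We call
this sequence the \emph{history} of the diagram.

Suppose that the current diagram has $h$ positive edges. In the first setting it still has $r$ edges that join $0$ to
a positive label. There are thus $h$ moves $(-)$ and $h+r$ moves $(+)$, which together replace $t^h$ by $L_rt^h$. In
the second setting there are $h$ moves $(-)$ and $h$ moves $(+)$, which preserve $\cyc$, and one move $(\circ)$, which
contributes a factor $at$. Together they replace $t^h$ by $L_at^h$.
\end{proof}

\subsection{Snakes}
A \emph{signed permutation} of size $n$ is a permutation $\pi$ of $\{\pm1,\dots,\pm n\}$ with $\pi(-i)=-\pi(i)$.
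We write $\pi_i=\pi(i)$ for $1\le i\le n$.

\begin{defn}
The sets of \emph{snakes} $\mathcal S_n$, $\mathcal S^0_n$ and $\mathcal S^{00}_n$ consist of the signed permutations
of size $n$ such that $\pi_0<\pi_1>\pi_2<\cdots\pi_{n+1}$, where the boundary values $(\pi_0,\pi_{n+1})$ are respectively
\[
\big({-(n+1)},\,(-1)^n(n+1)\big),\qquad \big(0,\,(-1)^n(n+1)\big),\qquad (0,0).
\]
In each case $\sch(\pi)$ is the number of $i\in\{0,\dots,n\}$ with $\pi_i\pi_{i+1}<0$.
\end{defn}

\begin{thm}\label{snakes}
For $n\ge0$,
\[
P_n(t)=\sum_{\pi\in\mathcal S_n}t^{\sch(\pi)},\qquad
Q_n(t)=\sum_{\pi\in\mathcal S^0_n}t^{\sch(\pi)},\qquad
R_n(t)=\sum_{\pi\in\mathcal S^{00}_{n+1}}t^{\sch(\pi)}.
\]
\end{thm}

\begin{proof}
Put $w_i=(-1)^{i+1}\pi_i$, boundary values included. Then
\[
w_i+w_{i+1}=(-1)^i(\pi_{i+1}-\pi_i),\qquad w_iw_{i+1}=-\pi_i\pi_{i+1}.
\]
So $\pi$ is a snake exactly when the path $w_0\to w_1\to\cdots$ is admissible. Its sign changes are then the positive
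edges, because two numbers are both positive exactly when their sum and product are. The three sets become the
admissible extensions of the seeds
\[
(n+1)\to(n+1),\qquad 0\to(n+1),\qquad 0\to(n+1)\to0.
\]
For the last one, note that admissibility forces the label of largest absolute value to be positive. By
\eqref{seed} the three sums are $L_0^nt$, $L_1^n1$ and $L_2^n1$, and \eqref{op} concludes the proof.
\end{proof}

For instance, the snake $(0),3,1,4,-2,(5)$ in $\mathcal S_4^0$ becomes $0\to3\to-1\to4\to2\to5$. Its two sign changes
become the edges $4\to2$ and $2\to5$.

\begin{rem}
Along the history of a snake in $\mathcal S_n^0$, the values of $\pos$ trace a ballot path ending at height $\sch(\pi)$,
and there are $h+1$ choices for each step between heights $h$ and $h+1$. Histories therefore give a bijection with the
labelled ballot paths of \cite{CFJ}, with nothing further to check.
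\end{rem}

\subsection{Cycle-alternating permutations}

\begin{defn}
Let $\pi$ be a signed permutation of size $n$. We call $i\in\{\pm1,\dots,\pm n\}$ a \emph{cycle peak} if
$\pi^{-1}(i)<i>\pi(i)$, and a \emph{cycle valley} if $\pi^{-1}(i)>i<\pi(i)$. If each $i$ is one or the other, $\pi$ is
\emph{cycle-alternating}; such permutations form the set $\mathcal C_n$. A \emph{cycle} of $\pi$ is a pair $\{O,-O\}$
of opposite orbits, possibly equal. Equivalently, it is a cycle of the permutation $i\mapsto|\pi_i|$ of
$\{1,\dots,n\}$. Let $\cyc(\pi)$ be the number of cycles, and $\nega(\pi)$ the number of negative entries among
$\pi_1,\dots,\pi_n$. Let $\mathcal C_n^\circ$ be the set of $\pi\in\mathcal C_n$ with $\cyc(\pi)=1$.
\end{defn}

\begin{lem}\label{twist}
Restricting $-\pi$ to the cycle peaks of $\pi$ is a bijection $\mathcal C_n\to\mathcal A_n$. It preserves $\cyc$ and
sends $\nega$ to $\pos$.
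\end{lem}

\begin{proof}
Let $V$ be the set of cycle peaks of $\pi\in\mathcal C_n$. The cycle valleys form the set $-V$, so $V$ contains exactly
one of $i$ and $-i$ for each $i$. If $v\in V$, then $\pi(v)<v$, so $\pi(v)$ is a cycle valley. Thus $\sigma(v)=-\pi(v)$
defines a permutation of $V$ with $v+\sigma(v)>0$. Its edges $v\to\sigma(v)$ form an element of $\mathcal A_n$.

Conversely, given such a pair $(V,\sigma)$, set $\pi(v)=-\sigma(v)$ and $\pi(-v)=\sigma(v)$ for $v\in V$. This signed
permutation exchanges $V$ and $-V$, lowers each element of $V$, and raises each element of $-V$. Hence it is
cycle-alternating and its set of cycle peaks is $V$. The two constructions are inverse to each other.

Cycles are preserved because $|\sigma(v)|=|\pi(v)|$. Finally, $\pi(|v|)<0$ means $v\,\pi(v)<0$, that is
$v\,\sigma(v)>0$. As $v+\sigma(v)>0$, this says that the edge $v\to\sigma(v)$ is positive.
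\end{proof}

\begin{thm}\label{cycles}
For $n\ge0$,
\begin{equation}\label{Qa}
Q_n^{(a)}(t)=\sum_{\pi\in\mathcal C_n}a^{\cyc(\pi)}t^{\nega(\pi)},
\end{equation}
which gives $Q_n(t)$ when $a=1$, and
\[
P_n(t)=\sum_{\pi\in\mathcal C^\circ_{n+1}}t^{\nega(\pi)},\qquad
R_n(t)=\sum_{\substack{\pi\in\mathcal C^\circ_{n+2}\\ \pi_1>0}}t^{\nega(\pi)}.
\]
\end{thm}

\begin{proof}
We apply Lemma~\ref{twist}. Then \eqref{Qa} is \eqref{free}. In an admissible cycle the label of largest absolute
value is positive, so $\mathcal C^\circ_{n+1}$ becomes the set of admissible extensions of the loop at $n+1$. By
\eqref{seed} it is counted by $L_0^nt=P_n$.

In the same way, an element of $\mathcal C^\circ_{n+2}$ is built from a loop by $n+1$ moves, of which the first $n$
are counted by $P_n$. We have $\pi_1>0$ exactly when $1$ is a cycle valley, that is, when the last move inserts $-1$.
The moves $(-)$ replace $t^h$ by $ht^{h-1}$, so the sum is $P_n'$. This is $R_n$ by \eqref{RP}.
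\end{proof}

\subsection{Weighted Motzkin paths}

\begin{thm}\label{fraction}
The polynomials $Q_n^{(a)}(t)$, given either by the exponential generating function $(\cos z-t\sin z)^{-a}$ or by
\eqref{Qa}, satisfy
\[
\sum_{n\ge0}Q_n^{(a)}(t)\,z^n=\mathfrak J\big(\,(2h+a)t,\ h(h-1+a)(1+t^2)\,\big).
\]
\end{thm}

\begin{proof}
We give a weight-preserving bijection from $\mathcal A_n$, and hence from $\mathcal C_n$, to labelled Motzkin paths.
In the history of $G\in\mathcal A_n$, call an edge \emph{active} if a later move inserts a vertex in it. No label is $0$,
so active edges are positive. The positive edges of $G$ are exactly the positive edges that were inactive when created.
Let $h_i$ be the number of active edges after $i$ moves, so that $h_0=h_n=0$.

For each move, record its type and which of the positive edges it creates are active. For an insertion, also record
the rank of the edge used among the current active edges, ordered by their initial vertices. Give the record a factor
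$a$ if the move is $(\circ)$, and a factor $t$ for each inactive positive edge created. The product of all these
weights is $a^{\cyc(G)}t^{\pos(G)}$. When there are $h$ active edges, the possible records are:
\[
\begin{array}{c|l|c|c|c}
\text{move}&\text{new positive edges}&\text{records}&\text{weight}&\text{new height}\\ \hline
(\circ)&\text{one, active}&1&a&h+1\\
(+)&\text{two, both active}&h&1&h+1\\ \hline
(\circ)&\text{one, inactive}&1&at&h\\
(+)&\text{two, exactly one active}&2h&t&h\\ \hline
(+)&\text{two, both inactive}&h&t^2&h-1\\
(-)&\text{none}&h&1&h-1
\end{array}
\]
So $h_0,\dots,h_n$ is a Motzkin path whose steps are labelled by records.

Conversely, take any Motzkin path of length $n$ labelled in this way, and carry out its records from the empty
diagram with $k=n,\dots,1$. Insertions take place only in edges declared active, and every such edge receives one
because the path ends at height $0$. The edges declared active are therefore the active edges of the resulting
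history, and we have inverted the encoding.

Adding up the rows of the table gives $u_h=h+a$, $b_h=(2h+a)t$ and $d_h=h(1+t^2)$. Now apply Lemma~\ref{flajolet}.
\end{proof}

For instance, $\pi=3,4,-7,2,6,1,5$ corresponds to $(7,-5,6,-1,3)(4,-2)\in\mathcal A_7$, written in cycle notation. Its
moves have types $\circ,+,-,\circ,+,-,-$. The heights are $0,1,2,1,2,2,1,0$, and the weights are $a,1,1,a,t,1,1$. Their
product $a^2t$ accounts for the two cycles and the one negative entry of $\pi$.

\begin{rem}
As an identity between series, Theorem~\ref{fraction} is due to Stieltjes (see \cite{JV}), and it has short
non-bijective proofs. One of them is to put $s=t+y$ and compute
\[
\Big((1+s^2)\frac{d}{ds}+as\Big)y^h=(h+a)\,y^{h+1}+(2h+a)t\,y^h+h(1+t^2)\,y^{h-1}.
\]
This is essentially the case $q=1$ of the matrix argument in \cite[Section~2.3]{JV}. The table above is its bijective
form, with $y$ marking the active edges.
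\end{rem}

\section{Trees and forests}\label{sec:tree}

The three moves are also the usual growth rules for increasing trees. The argument in this section is standard, and is
included to complete the list of theorems of \cite{JV}.

\begin{defn}
In the trees and forests below, some leaves may be \emph{empty}. The other nodes carry the labels $1,\dots,n$, once
each, increasing away from the roots. Let $\mathcal T_n$ be the set of complete plane binary trees of this kind, and
$\mathcal T_n^*$ the subset where the rightmost leaf is empty. Let $\mathcal F_n$ be the set of unordered forests of
this kind in which each root has one child and every other internal node has two ordered children. Let
$\mathcal U_n\subset\mathcal F_n$ consist of the forests with one component. We write $\emp$ for the number of empty
leaves and $\cc$ for the number of components.
\end{defn}

\begin{thm}[{\cite[Theorems~4.3 and~4.5]{JV}}]\label{trees}
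For $n\ge0$,
\begin{gather*}
P_n(t)=\sum_{T\in\mathcal T_n}t^{\emp(T)}=\sum_{T\in\mathcal U_{n+1}}t^{\emp(T)},\\
Q_n(t)=\sum_{T\in\mathcal T^*_n}t^{\emp(T)-1},\qquad
Q_n^{(a)}(t)=\sum_{T\in\mathcal F_n}a^{\cc(T)}t^{\emp(T)}.
\end{gather*}
\end{thm}

\begin{proof}
For $n=0$ the four sums are $t,t,1,1$. The node with the largest label has no labelled child. So each larger object
arises exactly once from an object of the same family with one label fewer, by one of the following operations:
$(-)$ label an empty leaf; $(+)$ label an empty leaf and give it two empty children; $(\circ)$ in $\mathcal F_n$ only,
add a new root with an empty child.

For $\mathcal T_n$ and $\mathcal U_{n+1}$ these operations replace $t^h$ by $L_0t^h$, and for $\mathcal F_n$ they replace
it by $L_at^h$. For $\mathcal T^*_n$, the exponent $h$ counts the empty leaves other than the rightmost one, and that leaf
allows only $(+)$. So $t^h$ is replaced by $L_1t^h$. We conclude by \eqref{op}.
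\end{proof}

\section*{Conclusion}

In positive-sum coordinates, both terms of $L_a=(1+t^2)\frac{d}{dt}+at$ have a direct meaning. The first inserts a label
of either sign in a positive edge. The second inserts a positive label next to a zero in the case of snakes, and opens
a new cycle in the case of cycle-alternating permutations. We have not treated the propositions of \cite{JV} on
$q$-analogs. It would be interesting to know whether the crossings studied there can be read from histories as easily
as cycles and negative entries.

\end{document}
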